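\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\langle k\rangle}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}

\title[Eigenfunction bases for the $p$-Laplacian]{Basis properties of the eigenfunctions of the $p$-Laplacian in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, on every rectangular box in $\mb{R}^d$, the Dirichlet $p$-Laplacian has a family of eigenfunctions which is a Riesz basis of $L^2$, and a Schauder basis of $L^p$ and of the energy space $W^{1,p}_0$. This holds for all $p$ in an interval around $2$ which depends only on $d$. For $p\neq2$, such an expansion theorem appears to have been known only in dimension one. The proof rests on estimates for the mixed derivatives of the first eigenfunction which are uniform in the shape of the box.
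\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $p>1$ and let $\Omega=\prod_{j=1}^d(0,\ell_j)$ be a box in $\mb{R}^d$. The \emph{eigenfunctions of the $p$-Laplacian} are the non-zero weak solutions $u\in W^{1,p}_0(\Omega)$ of
\begin{equation}\label{eig}
-\dv(|\nabla u|^{p-2}\nabla u)=\lambda|u|^{p-2}u.
\end{equation}
Products and quotients of vectors are taken coordinatewise, and $\mb{I}=(0,1)^d$. For a box $R=\prod_j(0,L_j)$, let $u_R$ be the positive eigenfunction such that $u_R^p$ has mean value $1$. Extended by odd reflections, $u_R$ solves \eqref{eig} in $\mb{R}^d$. We call $\phi_L(y)=u_R(Ly)$ the \emph{profile} of $R$. Each of the functions
\[
s_n(x)=\phi_{\ell/n}(nx/\ell),\qquad n\in\mb{N}^d,
\]
is then an eigenfunction in $\Omega$, with $n_1\cdots n_d$ congruent boxes as nodal domains. For $p=2$, the family $\mc{S}=\{s_n\}_{n\in\mb{N}^d}$ is the orthogonal basis
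\[
e_n(x)=2^{d/2}\prod_{j=1}^d\sin(\pi n_jx_j/\ell_j).
\]

For $p\neq2$ there is no spectral theorem, and it is a basic question whether an arbitrary function can still be expanded in eigenfunctions. When $d=1$, the family $\mc{S}$ consists of the dilations of the $p$-sine function. The study of its basis properties was begun by Binding, Boulton, \v{C}epi\v{c}ka, Dr\'abek and Girg \cite{BBCDG}, and continued in \cite{BE,EGL}. Boulton and Lord \cite{BL} repaired the earlier arguments and obtained a Schauder basis of $L^q(0,1)$, $1<q<\infty$, for $p$ above a threshold close to $1.087$. Using the criterion of Hedenmalm, Lindqvist and Seip \cite{HLS} and numerical estimates, Boulton and Melkonian \cite{BM} lowered the threshold for $q=2$ to about $1.030$.

When $d\geq2$, products of one-dimensional generalised sine functions are known to give bases \cite{BGLM}. However, the variables in \eqref{eig} do not separate, and these products are not eigenfunctions. The first few members of $\mc{S}$ on a rectangle were recently used by Bobkov \cite{Bo} to find eigenvalues outside the Ljusternik--Schnirelman sequence. We are not aware of any bounded domain in dimension $d\geq2$, and any $p\neq2$, for which the Dirichlet eigenfunctions were known to be complete.

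Our main result, Theorem~\ref{main}, gives an expansion theorem in every dimension. \emph{There is $\delta=\delta(d)>0$ such that, for $|p-2|<\delta$ and every box $\Omega$, the family $\mc{S}$ is a Riesz basis of $L^2(\Omega)$ and a Schauder basis of $L^p(\Omega)$ and $W^{1,p}_0(\Omega)$. It is complete in $W^{1,q}_0(\Omega)$ for all $1\leq q<\infty$.}

As in \cite{BBCDG,BL}, we consider the \emph{change of coordinates map} $A:e_n\longmapsto s_n$. If
\[
a_k(L)=2^{d/2}\int_{\mb{I}}\phi_L(y)\prod_{j=1}^d\sin(\pi k_jy_j)\dd y,\qquad k\in\mb{N}^d,
\]
then
\begin{equation}\label{deco}
Ae_n=\sum_{k\in\mb{N}^d}a_k(\ell/n)\,e_{kn}.
\end{equation}
The distance $\|s_n-e_n\|_{L^2}$ is constant along rays in $\mb{N}^d$, so continuity of each eigenfunction in $p$ does not imply that $A$ is close to the identity. For $d=1$ there is a single explicit profile, and two integrations by parts give $a_k=O(k^{-2})$.

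For $d\geq2$ there are two new obstacles. Firstly, the coefficients depend on $n$ through boxes of unbounded eccentricity, and thin boxes are a singular limit. Along a long side the profile approaches $\sin^{2/p}(\pi y_j)$, which is not even Lipschitz when $p>2$. Secondly, absolute summability of Fourier coefficients calls for about $d/2$ derivatives. This is well beyond the smoothness of $u_R$ when $d$ is large.

In Sections~\ref{slog} and \ref{sprof} we use log-concavity and an energy comparison to show that the profiles converge as $p\to2$, uniformly in $L$. In Section~\ref{sweight} we show that the linearised equation has a doubling weight, again uniformly in $L$. This allows us, in Section~\ref{smixed}, to differentiate in each direction on its own length scale. The outcome is Theorem~\ref{decay}, which gives
\[
\sup_L|a_k(L)|\leq C\kk^{-1-\eps_0},\qquad \kk=k_1\cdots k_d.
\]
This suffices in the Hilbert space setting. For the other spaces, $n\mapsto a_k(\ell/n)$ has to be a Fourier multiplier, and for this purpose Section~\ref{sshape} establishes H\"older dependence of the profile on $\log L$. The invertibility of $A$ is proved in Section~\ref{sinv}. A linear gradient estimate is deferred to the appendix.

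Throughout, $|p-2|\leq\frac1{100}$. The phrase ``for $p$ near $2$'' means that $|p-2|$ is below a threshold which depends only on $d$ and on the exponents and tolerances under discussion. The constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on the same data. They never depend on $p$ or on the box. Every statement is also used in the dimensions below $d$.

\section{The logarithm of the first eigenfunction}\label{slog}
The profile $\phi_L$ is unchanged when $L$ is multiplied by a scalar. Unless stated otherwise, we therefore take $R$ \emph{normalised}, meaning that $\min_jL_j=1$. Write $u=u_R$, and let $\lambda=\lambda(R)$ be its eigenvalue. Comparison with a cube and with a slab gives $\lambda\asymp1$. We also regard functions on $R$ as functions of $y=x/L\in\mb{I}$, and we write
\[
\partial_j=\partial/\partial x_j,\qquad D_j=\partial/\partial y_j=L_j\partial_j,\qquad \sd_j=\min\{y_j,1-y_j\}.
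\]
The symbol $\nabla$ always refers to $x$. Integrals and norms $\|\cdot\|_q$ with no domain indicated are taken over $\mb{I}$ with respect to $\mathrm{d}y$.

We need the following known facts.

\emph{Simplicity.} The function $u$ is, up to a factor, the only minimiser of the Rayleigh quotient \cite{Li}. So it is even about each plane $x_j=L_j/2$.

\emph{Regularity.} By \cite{DB,To}, there is $\gamma_0=\gamma_0(d)>0$ such that
\begin{equation}\label{c1}
\|u\|_{C^{1,\gamma_0}(\mb{R}^d)}\lesssim\sup|u|.
\end{equation}
On the uniformity in $p$, see also \cite[Lemma~2.1]{Bo}. In $R$, the function $u$ is smooth where $\nabla u\neq0$. By the boundary point lemma \cite{Va}, $\nabla u\neq0$ on the relative interior of each face, and hence $u$ is $C^2$ near these points.

\emph{Concavity.} The function $v=-\log u$ is convex in $R$. This is Sakaguchi's theorem \cite{Sa}, applied to smooth convex domains exhausting $R$.

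\emph{Picone's inequality} \cite{AH,PTT}. If $e^{-v}$ is any positive solution of the equation \eqref{eig} in a box $S$, with no boundary condition, and $\psi=e^{-\hat v}\in W^{1,p}_0(S)$, then
\begin{equation}\label{picone}
\int_S\psi^p(|\nabla v|+|\nabla\hat v|)^{p-2}|\nabla v-\nabla\hat v|^2\dd x\lesssim\int_S(|\nabla\psi|^p-\lambda\psi^p)\dd x.
\end{equation}

Set
\[
h_j=\partial_jv,\quad g=|\nabla v|,\quad\kappa=g^{p-2},\quad V=\kappa\nabla v,\quad B=I+(p-2)\frac{\nabla v\otimes\nabla v}{g^2}.
\]
Then \eqref{eig} becomes
\begin{equation}\label{eqV}
\dv V=(p-1)|V|^{\frac p{p-1}}+\lambda.
\end{equation}
The convex set $\{g=0\}$ therefore has no interior, so it lies in a hyperplane. Off this set,
\begin{equation}\label{eqv}
\operatorname{tr}(B\nabla^2v)=(p-1)g^2+\lambda g^{2-p}.
\end{equation}
As $\nabla^2v\geq0$, it follows that
\begin{equation}\label{hess}
|\nabla^2v|\asymp\Delta v\asymp g^2+g^{2-p}.
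\end{equation}

By a \emph{ball} we mean a set $Q=Q(x,r)=\{z\in\overline R:|z-x|_\infty<r\}$ with $x\in\overline R$, and we write $tQ=Q(x,tr)$. The length of its $j$th side lies between $\min\{r,L_j\}$ and $2\min\{r,L_j\}$.

\begin{lem}\label{level}
\
\begin{enumerate}
\item[(a)] If $S\subset R$ is a box with shortest side $s$, then for all $t>0$
\[
|S\cap\{g\leq t\}|\lesssim t^{p-1}|S|/s\qquad\text{and}\qquad|S\cap\{g\geq t\}|\lesssim|S|/(ts).
\]
\item[(b)] For each ball $Q$ there is a number $g_Q>0$ such that
\[
|Q\cap\{|\log(g/g_Q)|>t\}|\lesssim e^{-t/3}|Q|\qquad\forall t>0.
\]
\item[(c)] $\int(1+u^p)(g^{1/2}+g^{-1/2})\lesssim1$.
\end{enumerate}
\end{lem}
\begin{proof}
On any line in the $j$th direction $h_j$ is non-decreasing. So the integral of $\partial_jh_j$ over the part of the line where $|h_j|\leq2t$ is at most $4t$. By \eqref{hess},
\[
(t^2+t^{2-p})\,|S\cap\{t\leq g\leq2t\}|\lesssim t|S|/s,
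\]
and dyadic summation gives (a).

Write $g=f_1^{1/(p-1)}/f_2$, where $f_1=\min\{g^{p-1},1\}$ and $f_2=\min\{g^{-1},1\}$. Let $f$ be either of these functions, and let $s=\min\{r,1\}$, where $r$ is the radius of $Q$. By \eqref{hess}, $f$ has Lipschitz constant $\lesssim1$, so $\osc_Qf\lesssim s$. If $\sup_Qf\geq2\osc_Qf$, then $f$ is comparable to a constant on $Q$. Otherwise $f\lesssim s$ on $Q$, and (a) gives $|Q\cap\{|\log(f/s)|>t\}|\lesssim e^{-t}|Q|$. This proves (b).

For (c), tile $R$ by boxes $S$ with sides in $[1,2]$. By (a), $\int_Sg^{\pm1/2}\dd x\lesssim1$, and $g\lesssim1$ on half of $S$. At each point $x$ of this half, convexity of $v$ gives $\sup_Su\lesssim u(x)$. Hence $\sup_Su^p\lesssim\int_Su^p\dd x$. Now sum over the tiles.
\end{proof}

\section{The profiles for $p$ near $2$}\label{sprof}
A long side contributes only about $L_j^{-2}$ to the eigenvalue, so we have to isolate the energy of each direction. Let $R^j$ be the box obtained by deleting the $j$th factor of $R$, and mark its quantities with a superscript $j$. If $d=1$, put $u^j=1$ and $g^j=\lambda^j=0$. Set
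\[
w=u^{p/2}\qquad\text{and}\qquad E_j=\tfrac p2L_j^2(\lambda-\lambda^j).
\]
Note that $\|w\|_2=1$.

\begin{lem}\label{energy}
For each $j$,
\begin{equation}\label{en1}
\int\kappa\Big(1-|p-2|\frac{h_j^2}{g^2}\Big)|D_jw|^2\leq E_j\leq\pi^2+C|p-2|.
\end{equation}
In particular $0\leq\lambda-\lambda^j\lesssim L_j^{-2}$. If $L_j>1$, then also
\begin{equation}\label{en2}
E_j\leq\pi^2\int\kappa^j(w^j)^2+CL_j^{-1/10}.
\end{equation}
Moreover, $\|D_jw\|_{3/2}\lesssim1$ and $\sup w\lesssim1$.
\end{lem}
\begin{proof}
We have $\lambda=\int u^pg^p$. Taking the slices of $u$ as trial functions in $R^j$ gives $\lambda^j\leq\int u^p(g^2-h_j^2)^{p/2}$. The left side of \eqref{en1} follows from
\[
1-(1-t)^{p/2}\geq\tfrac p2t(1-|p-2|t),\qquad0\leq t\leq1.
\]

Next take $u^j(\sqrt2\sin\pi y_j)^{2/p}$ as a trial function in $R$. With $a=g^j$ and $b=\frac{2\pi}{pL_j}|\cot\pi y_j|$, this gives
\[
E_j\leq\pi^2\int2\cos^2(\pi y_j)\,(w^j)^2K,\qquad K=\int_0^1(a^2+tb^2)^{\frac{p-2}2}\dd t.
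\]
Since $t\max\{a,b\}^2\leq a^2+tb^2\leq2\max\{a,b\}^2$,
\[
K\leq1+C|p-2|\big(a^{1/10}+b^{1/10}+\max\{a,b\}^{-1/10}\big).
\]
The positive powers have bounded integrals, because $\int(w^j)^2a^p=\lambda^j\leq\lambda$. If $L_j=1$, we bound the negative power by $b^{-1/10}$. If $L_j>1$, then $R^j$ is normalised, and we bound it by $a^{-1/10}$ and use Lemma~\ref{level}(c). This completes \eqref{en1}. In the same way, $K\leq a^{p-2}(1+(b/a)^{1/10})$ yields \eqref{en2}.

We now know that $\int\kappa|D_jw|^2\lesssim1$. By Lemma~\ref{level}(c), $\int(\kappa^{-3}+w^2\kappa^{-1})\lesssim1$. H\"older's inequality gives $\|D_jw\|_{3/2}\lesssim1$ and $\|D_j(w^2)\|_1\lesssim1$. By Sobolev's inequality, $\int w^{2s}\lesssim1$ for $s=1+1/d$. The maximum of $w$ is at the centre $c$, and log-concavity gives
\[
w(c+(y-c)/s)^s\geq w(c)^{s-1}w(y).
\]
Therefore $w(c)^{2(s-1)}\leq s^d\int w^{2s}\lesssim1$.
\end{proof}

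Let $\Pi_j$ be the orthogonal projection in $L^2(\mb{I})$ onto the products of $\sin\pi y_j$ with functions of the other variables. Both $\Pi_j$ and $D_j\Pi_j$ are bounded on $L^1(\mb{I})$.

\begin{lem}\label{stable}
Let $0<\eps\leq1$. Suppose that $G\subset\mb{I}$ satisfies $|\mb{I}\setminus G|\leq\eps$ and $\int_G|D_jw|^2\leq\pi^2+\eps$. Then
\[
\|w-\Pi_jw\|_1\leq\|D_j(w-\Pi_jw)\|_1\lesssim\eps^{1/6}.
\]
\end{lem}
\begin{proof}
Let $z$ vanish at $y_j=0$ and $y_j=1$, and let $D_jz$ be $1_GD_jw$ minus its mean in $y_j$. Then $\|D_jz\|_2^2\leq\pi^2+\eps$ and
\[
\|w-z\|_1\leq\|D_j(w-z)\|_1\leq2\|1_{\mb{I}\setminus G}D_jw\|_1\lesssim\eps^{1/3}.
\]
As $w$ is bounded, $\|z\|_2\geq\int zw\geq1-C\eps^{1/3}$. Expanding $z$ in a sine series in $y_j$, we get
\[
\tfrac34\|D_j(z-\Pi_jz)\|_2^2\leq\|D_jz\|_2^2-\pi^2\|z\|_2^2\lesssim\eps^{1/3}.
\]
The triangle inequality completes the proof.
\end{proof}

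\begin{cor}\label{close}
Let $\phi_*(y)=2^{d/2}\prod_j\sin\pi y_j$. Then $\sup_L\|\phi_L-\phi_*\|_2\to0$ as $p\to2$.
\end{cor}
\begin{proof}
Let $G=\{|\log g|\leq|p-2|^{-1/2}\}$, so that $\kappa\geq1-|p-2|^{1/2}$ on $G$. By \eqref{en1} and Lemma~\ref{level}(c), Lemma~\ref{stable} applies for all $j$ with $\eps\lesssim|p-2|^{1/2}$. Hence $w-\Pi_1\cdots\Pi_dw\to0$ in $L^1$, uniformly in $L$. The same holds in $L^2$, because $w$ is uniformly bounded. Now $\Pi_1\cdots\Pi_dw$ is a positive multiple of $\phi_*$ and $\|w\|_2=1$. So $w\to\phi_*$, and therefore $\phi_L=w^{2/p}\to\phi_*$.
\end{proof}

\section{The weight of the linearised equation}\label{sweight}
Let $\sigma=u^p$ and $\mu=\kappa u^p$. We use the same letters for the measures on $\overline R$ with these densities.

\begin{lem}\label{doubling}
For $p$ near $2$ and every ball $Q$ of radius $r$, the inequalities
\[
|h_j|\lesssim1/\min\{r,L_j\},\qquad j=1,\ldots,d,
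\]
hold on a subset of $Q$ of volume at least $|Q|/2$. Consequently
\begin{equation}\label{rh}
\sup_{2Q}\sigma\lesssim\sigma(Q)/|Q|.
\end{equation}
\end{lem}
\begin{proof}
Fix $j$ and let $s=\min\{r,L_j\}$. We can cover $Q$ by balls $S$ of radius $s$ with total volume $\lesssim|Q|$. So it is enough to show, for a given $\eps>0$ and $p$ near $2$, that $|h_j|\leq C_\eps/s$ outside a subset of $S$ of volume $\eps|S|$. For $s\leq1$ this follows from Lemma~\ref{level}(a).

Let $s>1$. Then $S$ is a translate of a normalised box. Its $i$th side is the whole side of $R$ if $L_i<s$, and has length at least $s$ otherwise. The latter applies to $i=j$. Let $R'$ be the product of the sides with $L_i<s$. Repeated use of Lemma~\ref{energy} gives $\lambda(R')\leq\lambda(R)$ and $\lambda(S)\leq\lambda(R')+Cs^{-2}$. Write $u_S=e^{-\hat v}$ and $\hat g=|\nabla\hat v|$. By \eqref{picone}, and by \eqref{en1} for $S$,
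\[
\int_Su_S^p\Big((g+\hat g)^{p-2}|\nabla v-\nabla\hat v|^2+\hat g^{\,p-2}|\partial_j\hat v|^2\Big)\dd x\lesssim s^{-2}|S|.
\]
By Corollary~\ref{close} and Lemma~\ref{level}(a), the functions $u_S$, $g^{\pm1}$ and $\hat g^{\pm1}$ exceed some $c_\eps>0$ outside a set of volume $\eps|S|/2$. Chebyshev's inequality now gives the first assertion.

At a point $x\in Q$ where all $d$ inequalities hold, convexity gives $v\geq v(x)-C$ on $2Q$. This implies \eqref{rh}.
\end{proof}

For $\omega\in\{\sigma,\mu\}$, write
\[
\|f\|_{q,\omega,Q}=\Big(\frac1{\omega(Q)}\int_Q|f|^q\dd\omega\Big)^{1/q}.
\]
Put $\kappa_Q=g_Q^{p-2}$. From \eqref{rh} and Lemma~\ref{level}(b), for any fixed $q<\infty$ and $p$ near $2$,
\begin{equation}\label{bmo}
\|(\kappa/\kappa_Q)^{\pm1}-1\|_{q,\sigma,Q}\lesssim|p-2|.
\end{equation}
Hence, for fixed $1\leq a<b$ and $p$ near $2$, H\"older's inequality gives
\begin{equation}\label{swap}
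\|f\|_{a,\mu,Q}\lesssim\|f\|_{b,\sigma,Q}\qquad\text{and}\qquad\|f\|_{a,\sigma,Q}\lesssim\|f\|_{b,\mu,Q}.
\end{equation}
The measure $\sigma$ is doubling by \eqref{rh}. So is $\mu$, by \eqref{swap} on $2Q$ with $f=1_Q$. As $\sigma$ is log-concave and $Q$ is convex, the weighted Poincar\'e inequality of \cite{FNT} states that
\[
\inf_c\|f-c\|_{a,\sigma,Q}\leq C_a\operatorname{diam}(Q)\|\nabla f\|_{a,\sigma,Q}
\]
for $a>1$ and Lipschitz $f$. Taking $a=5/4$ and using \eqref{swap}, we obtain for both measures
\begin{equation}\label{poinc}
\inf_c\|f-c\|_{1,\omega,Q}\lesssim r\|\nabla f\|_{3/2,\omega,Q}.
\end{equation}

These measures do not see the boundary. Indeed, $u$ is Lipschitz and $\kappa\in L^{10}(\sigma)$, so for each fixed box
\begin{equation}\label{cap}
\omega(\{\dist(x,\partial R)<t\})=O(t^{5/2})\qquad\text{as }t\to0.
\end{equation}
By \eqref{bmo}, $\omega$ is locally an $A_2$ weight in $R$. Truncating, cutting off near $\partial R$ and mollifying, we see that $C_c^\infty(R)$ is dense in
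\[
H^1(\omega)=\{f\in W^{1,1}_{\rm loc}(R):f,\nabla f\in L^2(\omega)\}.
\]

We consider the two equations
\begin{equation}\label{lin}
\dv(\mu B\nabla f)=\dv(\mu F)
\end{equation}
and $\dv(\sigma\nabla f)=0$, with $\omega=\mu$ and $\omega=\sigma$ respectively. Let $U\subset\overline R$ be relatively open. We call $f$ a \emph{solution in $U$} if the equation holds in the sense of distributions in $U\cap R$, and $f$, $\nabla f$, $F$ belong to $L^2(\omega)$ on compact subsets of $U$. By density, every element of $H^1(\omega)$ with compact support in $U$ is then an admissible test function, even if its support meets $\partial R$. In particular, a solution of \eqref{lin} in $2Q$ satisfies
\begin{equation}\label{cacc}
\|\nabla f\|_{2,\mu,Q}\lesssim\|f/r\|_{2,\mu,2Q}+\|F\|_{2,\mu,2Q}.
\end{equation}
Doubling and \eqref{poinc} are the hypotheses for the Sobolev--Poincar\'e inequality, the De Giorgi--Moser estimates and Gehring's lemma on the metric space $\overline R$; see \cite{HK,KS} and \cite[Chapters~3, 4 and 8]{BB}. Thus there is $\gamma_1=\gamma_1(d)>0$ such that every solution in $2Q$ of either \emph{homogeneous} equation satisfies
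\begin{gather}
r^{-1}\osc_Qf+\|\nabla f\|_{2+2\gamma_1,\omega,Q}\lesssim\|\nabla f\|_{2,\omega,2Q},\label{moser}\\
\sup_Qf\lesssim\inf_Qf\qquad\text{if }f\geq0\text{ in }2Q.\label{harnack}
\end{gather}

\begin{rem}\label{remov}
Suppose that $f$ meets the requirements for a solution of \eqref{lin} in $U$, except that $\nabla f\in L^2(\mu)$ is only known on compact subsets of $U\cap R$. Suppose that, for each compact $K\subset U$, there are cutoffs $\chi_i\in C_c^\infty(R)$, $0\leq\chi_i\leq1$, tending pointwise to $1$, such that $\int_Kf^2|\nabla\chi_i|^2\dd\mu$ is bounded. Then $f$ is a solution in $U$. To see this, test with $\zeta^2\chi_i^2f$, where $\zeta$ is a cutoff supported in $U$, and use Fatou's lemma. By \eqref{cap}, such $\chi_i$ exist whenever $f\in L^{10}(\mu)$ on compact subsets of $U$.
\end{rem}

Let
\[
\rho_j(x)=\dist(x_j,\{0,L_j/2,L_j\})\qquad\text{and}\qquad U_j=\{x\in\overline R:\rho_j(x)>0\}.
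\]

\begin{lem}\label{hj}
For $p$ near $2$, $h_j$ is a solution of $\dv(\mu B\nabla h_j)=0$ in $U_j$, and it has no zeros in $U_j\cap R$. On each ball $Q=Q(x,\rho_j(x)/4)$ we have $\sup_Q|h_j|\lesssim\inf_Q|h_j|$. Moreover,
\begin{equation}\label{point}
|D_jv|\lesssim1/\sd_j\qquad\text{and}\qquad u\gtrsim(\sd_1\cdots\sd_d)^C.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{hess}, $V$ is locally Lipschitz in $R$, and $\kappa|\nabla h_j|$ is locally bounded. As $1/\kappa$ is integrable, $\nabla h_j\in L^2(\mu)$ locally in $R$. Differentiating \eqref{eqV} gives $\dv\partial_jV=p\nabla v\cdot\partial_jV$, that is, $\dv(u^p\partial_jV)=0$. Since $\partial_jV=\kappa B\nabla h_j$, this is the stated equation.

We apply Remark~\ref{remov} with products $\chi'\chi''$. Here $\chi'$ removes a $t$-neighbourhood of the faces of codimension two, and $\chi''$ removes a $t'$-neighbourhood of $\partial R$. As $h_j^2\mu\leq|\nabla u|^p$ is bounded, the contribution of $\nabla\chi'$ is bounded as $t\to0$. Near an interior point of a face which is not normal to the $j$th axis, $u$ is $C^2$ and comparable to the distance from the face, and $\partial_ju$ vanishes on the face. So $h_j=-\partial_ju/u$ is bounded there. By \eqref{cap}, for fixed $t$ the contribution of $\nabla\chi''$ tends to $0$ as $t'\to0$. Hence $h_j$ is a solution in $U_j$.

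By convexity and symmetry, $h_j$ does not change sign on either half of $U_j$, and it is not identically zero there. The next two assertions thus follow from \eqref{harnack}. Together with Lemma~\ref{doubling} they give $|h_j|\lesssim1/\rho_j$. As $h_j$ is monotone in $x_j$, the first part of \eqref{point} follows. The second is obtained by integrating from the centre, where $u\geq1$.
\end{proof}

The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{cz}
Let $2<q<\infty$. For $p$ near $2$, every solution of \eqref{lin} in $4Q$, where $Q$ is any ball of radius $r$, satisfies
\[
\|\nabla f\|_{q,\mu,Q}\lesssim\|f/r\|_{q,\mu,4Q}+\|F\|_{q,\mu,4Q}.
\]
\end{lem}

\section{Mixed derivatives and the Fourier coefficients}\label{smixed}
We now show that a derivative in the $j$th direction costs on average a factor $1/\rho_j$, however small the other distances $\rho_i$ may be. For a multi-index $\alpha\neq0$, set
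\[
\rho^\alpha=\prod_j\rho_j^{\alpha_j},\qquad H_\alpha=\sum_{j:\,\alpha_j>0}|h_j|,\qquad r_\alpha=\min_{j:\,\alpha_j>0}\rho_j.
\]
Let $\Gamma_0=1$ and
\[
\Gamma_N=1+\sum_{1\leq|\alpha|\leq N}\frac{\rho^\alpha|\nabla\partial^\alpha v|}{H_\alpha}.
\]
We have $H_\alpha\lesssim g$ and, by \eqref{point}, $r_\alpha H_\alpha\lesssim1$. Hence
\begin{equation}\label{ders}
\rho^\alpha|\nabla\partial^\alpha v|\lesssim g\,\Gamma_{|\alpha|}\qquad\text{and}\qquad\rho^\alpha|\partial^\alpha v|\leq r_\alpha H_\alpha\Gamma_{|\alpha|-1}\lesssim\Gamma_{|\alpha|-1}.
\end{equation}
The second estimate is immediate for $|\alpha|=1$. For $|\alpha|>1$, split off from $\partial^\alpha$ one derivative $\partial_i$ with $\rho_i=r_\alpha$.

\begin{pro}\label{mixed}
Let $N\in\mb{N}$ and $q<\infty$. For $p$ near $2$, we have $\|\Gamma_N\|_q\lesssim1$.
\end{pro}
\begin{proof}
We first prove, by induction on $N\geq0$, that $\|\Gamma_N\|_{q,\mu,\overline R}\lesssim1$ for each $q\geq10$ and $p$ near $2$. This is trivial for $N=0$.

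Let $|\alpha|=N\geq1$ and $U=\{r_\alpha>0\}$. By Lemma~\ref{hj}, $g>0$ in $U\cap R$, so $v$ is smooth there. Write $f=\partial^\alpha v=\partial^{\alpha'}h_j$ for some $j$ with $\alpha_j>0$. Applying $\partial^{\alpha'}$ to the equation for $h_j$, we find that $f$ satisfies \eqref{lin} in $U\cap R$ with
\[
\mu F=-\sum_{0\neq\beta\leq\alpha'}\binom{\alpha'}\beta\,\partial^\beta(\mu B)\,\nabla\partial^{\alpha-\beta}v.
\]
The matrix $\mu B$ is $e^{-pv}$ times a function of $\nabla v$ which is homogeneous of degree $p-2$ and smooth away from the origin. So \eqref{ders} and the chain rule give $\rho^\beta|\partial^\beta(\mu B)|\lesssim\mu\,\Gamma_{N-1}^{|\beta|}$ for $|\beta|\leq N-1$. Since $H_{\alpha-\beta}\leq H_\alpha$, we get
\begin{equation}\label{source}
|f|/r_\alpha+|F|\lesssim H_\alpha\rho^{-\alpha}\,\Gamma_{N-1}^N.
\end{equation}
By the induction hypothesis and Remark~\ref{remov}, $f$ is a solution in $U$.

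Let $x\in U$ and $Q=Q(x,r_\alpha(x)/16)$. On $4Q$ the functions $r_\alpha$ and $\rho^\alpha$ are comparable to constants, and so is $H_\alpha$ by Lemma~\ref{hj}. Therefore Lemma~\ref{cz} and \eqref{source} give
\[
\int_Q\Big(\frac{\rho^\alpha|\nabla\partial^\alpha v|}{H_\alpha}\Big)^q\dd\mu\lesssim\int_{4Q}\Gamma_{N-1}^{Nq}\dd\mu.
\]
As $r_\alpha$ is $1$-Lipschitz, $U$ has a Whitney covering by such balls for which the overlap of the $4Q$ is bounded in terms of $d$. Summing over this covering completes the induction.

By \eqref{swap}, the same bounds hold with $\sigma$ in place of $\mu$. Finally,
\[
\int\Gamma_N^q\leq\Big(\int\Gamma_N^{qs}\,\sigma\Big)^{\frac1s}\Big(\int\sigma^{-\frac1{s-1}}\Big)^{1-\frac1s}.
\]
By \eqref{point}, the last factor is bounded if $s=s(d)$ is large.
\end{proof}

Below we write $\theta_j=\rho_j/L_j=\dist(y_j,\frac12\mb{Z})$, so that $\rho^\alpha\partial^\alpha=\theta^\alpha D^\alpha$.

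\begin{thm}\label{decay}
There is $\eps_0=\eps_0(d)>0$ such that, for $p$ near $2$ and every normalised box,
\[
|k/L|\,|a_k(L)|\lesssim\kk^{-1-\eps_0}\qquad\forall k\in\mb{N}^d.
\]
\end{thm}
Note that the Euclidean length $|k/L|$ is at least $1$.
\begin{proof}
Since $\|D_jw\|_{3/2}\lesssim1$, the integral of $w$ over a slice $y_j=\text{const}$ is $\lesssim\sd_j^{1/3}$. By \eqref{point}, on the part of the slice where all the other $\sd_i\geq1/4$, the function $w$ is comparable to its maximum over the slice. Hence $w\lesssim\sd_j^{1/3}$, $u\lesssim\sd_j^{1/4}$ and $|D_ju|\lesssim\sd_j^{-3/4}$. So $\phi_L$ is uniformly bounded in $C^{1/4}(\mb{R}^d)$.

Fix $i$ and let $f(y)=(\partial_iu)(Ly)$ for $y\in\mb{R}^d$. For $\xi\in\mb{R}^d$, the difference $u(\cdot+L\xi)-u$ has supremum $\lesssim|\xi|^{1/4}$. It is bounded in $C^{1,\gamma_0}$ by \eqref{c1} and Lemma~\ref{energy}. By interpolation,
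\begin{equation}\label{holder}
|f(y+\xi)-f(y)|\lesssim|\xi|^{\gamma_2},\qquad\gamma_2=\frac{\gamma_0}{4(1+\gamma_0)}.
\end{equation}
Also $f=-e^{-v}h_i$ in $R$, and $ug=|\nabla u|\lesssim1$. So \eqref{ders} gives
\begin{equation}\label{conormal}
\theta^\alpha|D^\alpha f|\lesssim\Gamma_{2d}^{2d}\qquad\text{for }|\alpha|\leq2d,
\end{equation}
where $\Gamma_{2d}$ is extended by even reflections.

Let $\Delta_j$ be the central second difference in $y_j$ with step $t_j=1/k_j$, and let $Z=\Delta_1\cdots\Delta_df$. The $k$th exponential Fourier coefficient of the $2$-periodic function $f$ has modulus $c_d(k_i/L_i)|a_k(L)|$, and each $\Delta_j$ multiplies it by $-4$. It is thus enough to bound $Z$ in $L^1((-1,1)^d)$.

By \eqref{holder}, $|Z|\lesssim\min_jt_j^{\gamma_2}\leq\kk^{-\gamma_2/d}$. For a second bound, write $\Delta_j$ as $t_j^2$ times an average of $D_j^2$ for each $j$ with $\theta_j(y)\geq2t_j$, and estimate the remaining differences term by term. From \eqref{conormal}, almost everywhere,
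\[
|Z|\lesssim\Theta\prod_j\min\{1,t_j/\theta_j\}^2,
\]
where $\Theta$ is a sum of $2^d$ convolutions of $\Gamma_{2d}^{2d}$ with probability measures. Take $q=8d/\gamma_2$. By Proposition~\ref{mixed}, $\Theta$ is bounded in $L^q((-1,1)^d)$. The geometric mean of our two bounds, with weights $\frac14$ and $\frac34$, and H\"older's inequality give
\[
\int_{(-1,1)^d}|Z|\lesssim\kk^{-\frac{\gamma_2}{4d}}\int_{(-1,1)^d}\Theta^{\frac34}\prod_j\min\{1,t_j/\theta_j\}^{\frac32}\lesssim\kk^{-\frac{\gamma_2}{4d}}\prod_jt_j^{1-\frac1q}.
\]
This is the assertion, with $\eps_0=\gamma_2/(8d)$.
\end{proof}

\section{Dependence on the shape of the box}\label{sshape}
Picone's inequality compares two nearby boxes in the short directions. In a long direction it is too weak, and we show instead that both profiles are close to the same limit. The appearance of the linear Laplacian in the long directions of a thin product was found by Chen \cite[Theorem~1.5]{Ch}, for a one-dimensional cross-section. Here we need a rate of convergence, for arbitrary side lengths.

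\begin{pro}\label{shape}
There is $\eta=\eta(d)\in(0,1]$ such that, for $p$ near $2$ and all $L,\tilde L\in(0,\infty)^d$,
\[
\|\phi_L-\phi_{\tilde L}\|_1\lesssim\tau^\eta,\qquad\tau=\max_j|\log(L_j/\tilde L_j)|.
\]
\end{pro}
\begin{proof}
Normalising both boxes at most doubles $\tau$. So we assume that they are normalised and that $\tau>0$ is small. A tilde marks the quantities of the second box, and all functions are regarded as functions on $\mb{I}$. The letter $c$ denotes positive exponents which depend only on $d$ and may change at each occurrence.

Call $X$ \emph{tame} if $|\{|X|>t\}|\lesssim t^{-c}$ for all $t\geq1$. Write $X\approx Y$ if $|X-Y|\lesssim\tau^c$ outside a set of measure $\lesssim\tau^c$. The functions $u^{\pm1}$, $g^{\pm1}$, $D_jv$ and $1/\theta_j$ are tame, by Lemma~\ref{level}(c) and \eqref{point}. We use three rules.
\begin{enumerate}
\item[(i)] Sums and products of tame functions are tame, and $X\approx Y$ may be multiplied by a tame function.
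\item[(ii)] If $X\approx Y$ and $\|X-Y\|_2\lesssim1$, then $\|X-Y\|_1\lesssim\tau^c$.
\item[(iii)] If $|D_iX|\lesssim1/\sd_i$ and $D_iX\approx0$ for all $i\leq m$, then $X\approx X_0$ for a function $X_0$ of $y_{m+1},\ldots,y_d$ only.
\end{enumerate}
The first two are immediate. For the third, note that $D_iX$ has norm $\lesssim\tau^c/t$ in $L^1([t,1-t]^d)$. Take $t=\tau^{c/2}$ and apply Poincar\'e's inequality in the first $m$ variables.

It suffices to prove that $D_jv\approx D_j\tilde v$ for each $j$. Indeed, (iii) then gives $u^p\approx C_0\tilde u^p$ for a constant $C_0$, and $C_0\asymp1$ by tameness. Integration yields $|C_0-1|\lesssim\tau^c$. So $u\approx\tilde u$, and (ii) completes the proof.

\subsubsection*{Short directions} Let $L_j\leq\tau^{-1/4}$. The function $\psi(x)=\phi_{\tilde L}(x/L)$ has Rayleigh quotient at most $e^{p\tau}\tilde\lambda$ in $R$. Exchanging the two boxes shows that $\tilde\lambda\leq e^{p\tau}\lambda$. So \eqref{picone} gives
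\[
\int\tilde u^p(g+\tilde g)^{p-2}|D_jv-D_j\tilde v|^2\lesssim L_j^2\tau\leq\tau^{1/2}.
\]
By Chebyshev's inequality and (i), $D_jv\approx D_j\tilde v$.

\subsubsection*{Long directions} In the remaining case $L_j,\tilde L_j\geq\tau^{-1/5}$. It is enough to show that $L_j\geq\tau^{-1/5}$ implies
\begin{equation}\label{cot}
D_jw/w\approx\pi\cot\pi y_j.
\end{equation}
Order the sides increasingly. There is $m<j$ such that $L_m/L_{m+1}\leq\tau^{1/(5d)}$. Let $R'$ be the product of the first $m$ factors of $R$, mark its quantities with a prime, and write $y=(y',y'')$ accordingly. By Lemma~\ref{energy}, $\lambda-\lambda'\lesssim L_{m+1}^{-2}$. We apply \eqref{picone} in $R$ to the positive solution $u'$ and to $\psi=u$. This gives
\[
L_m|\nabla v-\nabla v'|\approx0.
\]
Therefore $h_j\approx0$ and, by (iii) applied to $v-v'$,
\begin{equation}\label{factor}
\kappa\approx\kappa'\qquad\text{and}\qquad w/w'\approx\text{a function of }y''.
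\end{equation}
For $i\leq m$ we have
\[
|D_iD_jv|\leq L_iL_j\frac{|h_j|}{\rho_j}\Gamma_1\lesssim\frac{L_i}{L_j}\,\frac{\Gamma_1}{\theta_j^2}.
\]
By Proposition~\ref{mixed} and Poincar\'e's inequality in $y'$, also $D_jv\approx$ a function of $y''$.

Let $\bar\kappa=\int\kappa'(w')^2$. By Lemma~\ref{level}(c), $\bar\kappa\asymp1$. Suppose that $X\approx\kappa'$, $\|X\|_2\lesssim1$, and $Y\approx Y_0(y'')$ with $Y,Y_0\geq0$. Then, for all $T\geq1$,
\begin{equation}\label{average}
\Big|\int(X-\bar\kappa)(w')^2\min\{Y,T\}\Big|\lesssim T\tau^c,
\end{equation}
because the integral vanishes when $X$ and $Y$ are replaced by $\kappa'$ and $Y_0$. We choose $T=\tau^{-c/2}$, with the exponent $c$ of \eqref{average}. If $Y$ is tame, the set $\{Y>T\}$ then has measure bounded by a power of $\tau$.

Take first $X=\kappa(1-|p-2|h_j^2/g^2)$ and $Y=|D_jw|^2/(w')^2$, and let $G=\{Y\leq T\}$. From \eqref{average} and \eqref{en1},
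\[
\bar\kappa\int_G|D_jw|^2\leq E_j+C\tau^c.
\]
The box $R^j$ has the same first $m$ factors as $R$, so \eqref{factor} holds for it too. Taking $X=\kappa^j$ and $Y=(w^j/w')^2$ in \eqref{average}, we get $\int\kappa^j(w^j)^2\leq\bar\kappa+C\tau^c$. With \eqref{en2}, this yields
\[
\int_G|D_jw|^2\leq\pi^2+C\tau^c.
\]
By Lemma~\ref{stable}, $w\approx\Pi_jw$ and $D_jw\approx D_j\Pi_jw=\pi\cot(\pi y_j)\,\Pi_jw$. Now \eqref{cot} follows from (i).
\end{proof}

\section{Invertibility of the change of coordinates map}\label{sinv}
We return to the arbitrary box $\Omega$. Functions on $\Omega$ are identified with their odd extensions to the torus $\mb{T}=\prod_j(\mb{R}/2\ell_j\mb{Z})$, and $W^{1,q}_0(\Omega)$ carries the norm $\|\nabla f\|_{L^q}$.

Order $\mb{N}^d$ by $\max_jn_j$, and lexicographically when the maxima agree. Each initial segment is a union of at most $d+1$ rectangles. By the theorem of M.~Riesz, the partial sum operators of $\{e_n\}$ are then uniformly bounded on $L^q$ and on $W^{1,q}_0$, for $1<q<\infty$. So $\{e_n\}$ is a Schauder basis of these spaces. We give $\mc{S}$ the same order.

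\begin{lem}\label{mult}
Let $b:\mb{R}^d\longrightarrow\mb{R}$ satisfy $|b|\leq\beta\leq K$ and $|b(\xi)-b(\xi')|\leq K|\xi-\xi'|^\eta$. Let $T_b$ multiply the $n$th Fourier mode on $\mb{T}$ by $b(\log|n_1|,\ldots,\log|n_d|)$, and by $0$ if some $n_j=0$. If $4d\,|\frac1q-\frac12|/\eta\leq\vartheta\leq\frac12$, then
\[
\|T_b\|_{L^q\to L^q}\lesssim\beta^{1-\vartheta}K^\vartheta.
\]
\end{lem}
\begin{proof}
Let $t_l=2^{-l}(\beta/K)^{1/\eta}$. Mollifying at the scales $t_l$ and taking differences, we write $b=\sum_{l\geq0}b^{(l)}$, where $|\partial^\alpha b^{(l)}|\lesssim\beta2^{-l\eta}t_l^{-|\alpha|}$ for $|\alpha|\leq d$. The operator $T_{b^{(l)}}$ has norm $\lesssim\beta2^{-l\eta}$ on $L^2$. By the Marcinkiewicz multiplier theorem \cite{Ma}, its norm on $L^4$ and $L^{4/3}$ is
\[
\lesssim\max_{\alpha\in\{0,1\}^d}\sup|\partial^\alpha b^{(l)}|\lesssim\beta2^{-l\eta}t_l^{-d}.
\]
By interpolation its norm on $L^q$ is $\lesssim\beta2^{-l\eta}t_l^{-\eta\vartheta}$. Now sum over $l$.
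\end{proof}

\begin{thm}\label{main}
For every $d\in\mb{N}$ there is $\delta>0$ such that the following statements hold for all $|p-2|<\delta$ and every box $\Omega\subset\mb{R}^d$.
\begin{enumerate}
\item[(a)] The family $\mc{S}$ is a Riesz basis of $L^2(\Omega)$, and $\{s_n/|n/\ell|\}$ is a Riesz basis of $W^{1,2}_0(\Omega)$. In both spaces the Riesz constant $\|A\|\|A^{-1}\|$ tends to $1$ as $p\to2$, uniformly in $\Omega$.
\item[(b)] If $|q-2|<\delta$, then $A$ is a linear homeomorphism of $L^q(\Omega)$ and of $W^{1,q}_0(\Omega)$, and $\mc{S}$ is a Schauder basis of both. In particular this is so for $q=p$.
\item[(c)] Every $f\in C_c^\infty(\Omega)$ has an expansion $f=\sum c_ns_n$ which converges absolutely in $C^1(\overline\Omega)$. Hence $\mc{S}$ is complete in $L^q(\Omega)$ and $W^{1,q}_0(\Omega)$ for all $1\leq q<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $b_k(L)=a_k(L)-1$ for $k=(1,\ldots,1)$, and $b_k(L)=a_k(L)$ otherwise. Let $T_ke_n=b_k(\ell/n)e_n$. Let $M_kf(x)=f(kx)$, which is an isometry of every $L^q(\mb{T})$. Then \eqref{deco} reads
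\begin{equation}\label{AI}
A-I=\sum_{k\in\mb{N}^d}M_kT_k.
\end{equation}
Let $\beta_k$ be the supremum of $|k/L|\,|b_k(L)|$ over all normalised boxes. By Theorem~\ref{decay} and Corollary~\ref{close},
\begin{equation}\label{beta}
\beta_k\lesssim\kk^{-1-\eps_0}\qquad\text{and}\qquad\lim_{p\to2}\beta_k=0\quad\text{for each }k.
\end{equation}
So $\sum_k\beta_k\to0$ as $p\to2$. Write $\nu=n/\ell$. The normalisation of $\ell/n$ has sides $L_j=(\max_i\nu_i)/\nu_j$, and hence
\begin{equation}\label{symb}
|b_k(\ell/n)|\leq\beta_k\qquad\text{and}\qquad|k\nu|\,|b_k(\ell/n)|\leq\beta_k|\nu|.
\end{equation}

For fixed $k$ the map $n\mapsto kn$ is injective. By \eqref{symb}, $M_kT_k$ therefore has norm at most $\beta_k$ on $L^2$ and on $W^{1,2}_0$. Thus $\|A-I\|\leq\sum_k\beta_k$ on both spaces, which proves (a).

The same bound holds on the space $\mc{W}$ of series $\sum c_ne_n$ with finite norm $\sum|n/\ell||c_n|$. This space contains $C_c^\infty(\Omega)$ and embeds in $C^1(\overline\Omega)$. For $f\in\mc{W}$, write $A^{-1}f=\sum c_ne_n$. Then $f=\sum c_ns_n$ converges absolutely in $\mc{W}$, which proves (c).

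For (b), fix $\vartheta\in(0,\frac12]$ such that $(1+\eps_0)(1-\vartheta)-\vartheta>1$, and let $q$ be as in Lemma~\ref{mult}. By Proposition~\ref{shape}, $b_k(\ell/n)$ is an $\eta$-H\"older function of $\log n$, with constant $\lesssim1$. Regard $T_k$ as a multiplier on $\mb{T}$ whose symbol is even in each $n_j$. Then Lemma~\ref{mult} gives
\begin{equation}\label{final}
\|M_kT_k\|\lesssim\beta_k^{1-\vartheta}\kk^\vartheta
\end{equation}
on $L^q$. For a finite sine series $f$ we have
\[
\partial_iM_kT_kf=M_k(k_iT_k\partial_if)=M_k\sum_{j=1}^dT_{k,i,j}\partial_jf,
\]
where the symbol of $T_{k,i,j}$ is that of $T_k$ multiplied by $k_i\nu_i\nu_j/|\nu|^2$. The factor $\operatorname{sgn}(n_in_j)$ is a bounded multiplier, by the theorem of M.~Riesz. What remains of the symbol is bounded by $\beta_k$, by \eqref{symb}. It is $\eta$-H\"older in $(\log|n_1|,\ldots,\log|n_d|)$ with constant $\lesssim\kk$, because $|\nu_i\nu_j|/|\nu|^2$ is bounded and Lipschitz in these variables. So \eqref{final} holds on $W^{1,q}_0$ as well.

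By \eqref{beta}, the choice of $\vartheta$ and dominated convergence, the sum over $k$ of the right side of \eqref{final} tends to $0$ as $p\to2$. Hence, for $\delta$ small enough, \eqref{AI} gives $\|A-I\|\leq\frac12$ on both spaces. The homeomorphism $A$ carries the basis $\{e_n\}$ to $\mc{S}$.
\end{proof}

\begin{rem}
In contrast with the case $d=1$, the family $\mc{S}$ need not exhaust the eigenfunctions up to scalar factors. On a square, reflecting the first eigenfunction of a triangular half gives an eigenfunction with a diagonal nodal line. By Theorem~\ref{main}, it lies in the closed span of $\mc{S}$. So a basis of eigenfunctions necessarily involves a selection.
\end{rem}

\begin{rem}
We have not computed $\delta$, and we make no claim for the remaining values of $p$. The reflection structure of the box is used throughout, and the completeness question for a general domain is left open.
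\end{rem}

\appendix
\section{The weighted gradient estimate}\label{app}
Here we prove Lemma~\ref{cz}. We follow the approximation method of Caffarelli and Peral \cite{CP}, in the form given in \cite{AM}. For weights whose logarithm has small mean oscillation, such estimates are found in \cite{BDGP}. The weight $\mu$ is not of this kind, so we compare with the operator $\dv(\sigma\nabla\,\cdot\,)$ and exploit the convexity of $v$.

\subsection{The comparison equation}
We claim that a solution $z$ of $\dv(\sigma\nabla z)=0$ in $8P$, where $P=Q(c,r)$ is any ball, satisfies
\begin{equation}\label{lip}
\sup_P|\nabla z|\lesssim\|\nabla z\|_{2,\sigma,8P}.
\end{equation}
By \eqref{moser}, it is enough to assume $\osc_{4P}z\leq1$ and to show $|\nabla z|\lesssim1/r$ on $P$. We use the two-point argument of Ishii and Lions \cite{IL}. In $8P\cap R$ the function $z$ is $C^2$ and $\mc{L}z=0$, where $\mc{L}=\Delta-p\nabla v\cdot\nabla$.

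Let $\chi(x)=\sum_j\chi_j(x_j)$, where $\chi_j$ vanishes on $[c_j-r,c_j+r]$. If $c_j+3r\leq L_j$, let $\chi_j$ rise smoothly from $0$ to $1$ on $[c_j+r,c_j+2r]$. If $c_j-3r\geq0$, do the same on the left. Elsewhere let $\chi_j$ be locally constant. Then $\chi=0$ on $P$ and $\chi\geq1$ on $R\setminus3P$. By \eqref{point}, $|h_j|\lesssim1/r$ where $\chi_j'\neq0$, so $\mc{L}\chi\lesssim r^{-2}$.

Let $\Lambda\geq0$ be a smooth function of $v$ which vanishes near $\min v$ and equals $v$ when $v$ is large. Near $\partial R$, convexity shows that $g$ is bounded away from $0$, and \eqref{eqv} gives
\[
\mc{L}\Lambda=\Delta v-pg^2\leq(\max\{1,p-1\}-p)g^2+Cg^{2-p}.
\]
Thus $\sup_R\mc{L}\Lambda<\infty$, while $\Lambda\to\infty$ at $\partial R$.

Put $z_\pm=z\pm(\chi+\eps\Lambda)$ and $\varphi(t)=1-e^{-t}$. Suppose that
\[
z_-(x)-z_+(x')-K\varphi(|x-x'|/r)
\]
is positive somewhere in $(4P\cap R)^2$. Then it attains its maximum at a pair $x\neq x'$ in $3P\cap R$. There, $\nabla z_-(x)=\nabla z_+(x')$ is a positive multiple of $x-x'$. Move $x$ and $x'$ together in the directions orthogonal to $x-x'$, and in opposite senses along $x-x'$. The second variations add up to $\Delta z_-(x)-\Delta z_+(x')\leq4K\varphi''/r^2$. Since $(\nabla v(x)-\nabla v(x'))\cdot(x-x')\geq0$, we obtain
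\[
-Cr^{-2}-2\eps\sup\mc{L}\Lambda\leq\mc{L}z_-(x)-\mc{L}z_+(x')\leq-4Ke^{-6\sqrt d}r^{-2}.
\]
This is impossible for large $K=K(d)$ and all small $\eps>0$. Letting $\eps\to0$ gives $|z(x)-z(x')|\leq K|x-x'|/r$ on $P$, and hence \eqref{lip}.

\subsection{Approximation}
Let $0<\eps<1$. Let $f$ be a solution of \eqref{lin} in a neighbourhood of the closure of $16P$, and put
\[
E=\|\nabla f\|_{2,\mu,16P}+\|F\|_{2,\mu,16P}.
\]
We claim that, for $p$ near $2$ depending on $\eps$, there is $z$ such that
\begin{equation}\label{approx}
\sup_P|\nabla z|\lesssim E\qquad\text{and}\qquad\|\nabla(f-z)\|_{2,\mu,P}^2\lesssim\eps E^2+\|F\|_{2,\mu,16P}^2,
\end{equation}
with implied constants independent of $\eps$.

Let $f_1$ minimise $\int_{16P}B\nabla f_1\cdot\nabla f_1\dd\mu$, subject to $\nabla(f-f_1)$ lying in the $L^2(\mu)$-closure of $\nabla C_c^\infty(16P\cap R)$. It solves the homogeneous equation in $16P$, and
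\[
\|\nabla(f-f_1)\|_{2,\mu,16P}\lesssim\|F\|_{2,\mu,16P}.
\]
By \eqref{swap} and \eqref{moser},
\[
\|\nabla f_1\|_{2+\gamma_1,\sigma,8P}\lesssim\|\nabla f_1\|_{2+2\gamma_1,\mu,8P}\lesssim E.
\]
Obtain $z$ from $f_1$ in the same way, by minimising $\int_{8P}|\nabla z|^2\dd\sigma$. We have
\[
\dv(\sigma\nabla(f_1-z))=\dv\big(\sigma(I-\kappa B/\kappa_{8P})\nabla f_1\big).
\]
So \eqref{bmo} and H\"older's inequality give $\|\nabla(f_1-z)\|_{2,\sigma,8P}\lesssim|p-2|E$. The first part of \eqref{approx} now follows from \eqref{lip}. Moreover,
\[
\|\nabla(f_1-z)\|_{1,\mu,P}\lesssim|p-2|E\qquad\text{and}\qquad\|\nabla(f_1-z)\|_{2+2\gamma_1,\mu,P}\lesssim E.
\]
Interpolation between these two bounds gives the second part.

\subsection{Proof of Lemma~\ref{cz}}
Let $a=|\nabla f|^2$, $b=|F|^2/\eps$ and $1\leq s_1<s_2\leq2$. Put $r_0=(s_2-s_1)r$. By doubling, the $\mu$-average of $a+b$ over any ball with centre in $s_1Q$ and radius in $[r_0/80,r_0]$ is at most
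\[
t_0=C(s_2-s_1)^{-C}\|a+b\|_{1,\mu,2Q}.
\]
Let $t>t_0$. Almost every point of $s_1Q\cap\{a>t\}$ is the centre of a largest ball $P$ of radius less than $r_0/80$ on which this average equals $t$. The average over $80P\subset s_2Q$ is then at most $t$. By Vitali's lemma, we can select disjoint balls $P_i$ of this kind such that the $5P_i$ cover almost all of $s_1Q\cap\{a>t\}$.

Apply \eqref{approx} to $5P_i$. There is $K=K(d)\geq1$ such that $|\nabla z|^2\leq Kt/4$ on $5P_i$. At the points of $5P_i$ where $a>Kt$, we thus have $a\leq4|\nabla(f-z)|^2$. Hence
\[
\int_{5P_i}a1_{\{a>Kt\}}\dd\mu\lesssim\eps t\mu(P_i)\leq2\eps\int_{P_i}\big(a1_{\{a>t/4\}}+b1_{\{b>t/4\}}\big)\dd\mu.
\]
Sum over $i$, multiply by $t^{q/2-2}$ and integrate over $t_0<t<T$. For the finite quantity $J(s)=\int_{sQ}a\min\{a,T\}^{q/2-1}\dd\mu$, we get
\[
J(s_1)\leq C_q\eps J(s_2)+C_qt_0^{q/2-1}\int_{2Q}a\dd\mu+C_q\int_{2Q}b^{q/2}\dd\mu.
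\]
Fix $\eps$ so that $C_q\eps\leq\frac12$. The iteration lemma \cite[Lemma~6.1]{Gi} removes the first term on the right. Letting $T\to\infty$, we arrive at
\[
\|\nabla f\|_{q,\mu,Q}\lesssim\|\nabla f\|_{2,\mu,2Q}+\|F\|_{q,\mu,2Q}.
\]
The lemma follows from \eqref{cacc}, applied to $2Q$. \qed

\end{document}
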